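\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
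\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}

\title[Deformations of moduli spaces of Hitchin pairs]
{On deformations of moduli spaces of Hitchin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of stable trace--free $L$--twisted Hitchin
pairs of rank $r$ and fixed determinant of degree $d$ on a smooth complex
projective curve $X$ of genus $g$. Suppose that
\begin{itemize}
\item $g\geq 2$, $r\geq 2$, and they are not both equal to $2$,
\item $\gcd(r,d)=1$ and $\deg(L)\geq 2g-2$, and
\item $M$ is smooth of the expected dimension.
\end{itemize}
We prove that every smooth semiprojective variety which is deformation
equivalent to $M$ is again a moduli space of Hitchin pairs on a smooth
curve. We also compute $H^1(M,T_M)$ in all non--positive weights for the
$\CC^*$--action. The equivariant deformations of $M$ are exactly those of
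$(X,L)$, and the moduli space of Higgs bundles has obstructed deformations.
\end{abstract}

\maketitle

\section{Introduction}

A Torelli theorem says that a variety attached to a curve remembers the
curve. The complementary question is whether the varieties so obtained fill
out a whole deformation class. For Jacobians they do not: a general
deformation of a Jacobian of genus at least four is not a Jacobian, and a
limit of Jacobians can be a product. Non--abelian moduli spaces behave
better. Narasimhan and Ramanan \cite{NR} proved that the small deformations
of the moduli space of stable bundles with fixed determinant, of coprime
rank and degree, are those of the curve. Torelli theorems were obtained for
Higgs bundles by Biswas and G\'omez \cite{BG}, and for Hitchin pairs by
Biswas, Gothen and Logares \cite{BGL}. Here we answer the complementary
question for these spaces, both for small deformations and in the large.

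Fix integers $g,r,d,\ell$. Throughout the paper we assume that
\begin{itemize}
\item $g\geq2$, $r\geq2$, and they are not both equal to $2$,
\item $\gcd(r,d)=1$, and
\item $\ell\geq 2g-2$.
\end{itemize}
A \emph{triple} $(X,L,\xi)$ consists of a smooth connected projective curve
of genus $g$ and two line bundles on it, of degrees $\ell$ and $d$. We write
$K=K_X$. Let $M_\xi(X,L)$ be the moduli space \cite{Ni} of stable pairs
$(E,\phi)$, where $E$ has rank $r$ and determinant $\xi$, and
$\phi\in H^0(X,End_0(E)\otimes L)$. The triple is \emph{admissible} if this
space is smooth of dimension $(r^2-1)\ell$. This holds if $L=K$ and if
$L^r\not\cong K^r$, so in particular whenever $\ell>2g-2$.

The group $\CC^*$ acts by scaling $\phi$, and the Hitchin map is an
equivariant projective morphism to a cone. We consider deformations which
keep this structure. A \emph{semiprojective family} over $T$ is a smooth
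morphism $\cM\to T$ with geometrically connected fibres and a fibrewise
$\CC^*$--action, which admits an equivariant projective morphism to
$\Spec_T\mathcal S$, for some finitely generated graded algebra
$\mathcal S=\bigoplus_{k\geq0}\mathcal S_k$ with $\mathcal S_0=\cO_T$.

The main result is the following.

\begin{thm}\label{thm:main}
Let $\cM'\to T$ be a semiprojective family over a connected complex variety.
If one fibre is equivariantly isomorphic to $M_\xi(X,L)$ for an admissible
triple, then every fibre is equivariantly isomorphic to $M_{\xi'}(X',L')$
for some admissible triple $(X',L',\xi')$, with the same $g,r,d,\ell$.
\end{thm}

The admissible triples form an open part of an irreducible family, so their
moduli spaces make up exactly one deformation class of smooth semiprojective
varieties. No modular, symplectic or Poisson structure is assumed on the
other fibres. The $\CC^*$--action cannot be left out. Indeed, let
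$h\colon M\to A$ be the Hitchin map and $a_0$ a general point of $A$. Pulling
back $h$ by $a\mapsto a_0+ta$ gives a smooth degeneration of $M$ to
$h^{-1}(a_0)\times A$.

The proof has a local and a global part. For the global part we consider a
smooth limit of moduli spaces. It has Picard number one, so the generic
fibre of its affinization is a torsor under a simple abelian variety. This
forces the generic spectral curve to stay smooth in the limit, and the whole
limit can then be identified (Section~\ref{sec:limit}). For the local part
we show that a deformation is detected by the way it moves the discriminant
of the Hitchin map. This gives the following analogue of the theorem of
Narasimhan and Ramanan, proved in Section~\ref{sec:tangent}.

We say that a section or cohomology class $\sigma$ has \emph{weight} $w$ if
$\lambda^*\sigma=\lambda^w\sigma$ for $\lambda\in\CC^*$, and we indicate
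weight spaces by a subscript. Recall that the first order deformations of
$(X,L)$ are parametrized by $H^1(X,\At(L))$, where $\At(L)$ is the Atiyah
bundle. This space has dimension $4g-3$.

\begin{thm}\label{thm:local}
Let $M=M_\xi(X,L)$, where the triple is admissible. Then
\begin{itemize}
\item the Kodaira--Spencer map $H^1(X,\At(L))\to H^1(M,T_M)_0$ is an
isomorphism,
\item $H^1(M,T_M)_{-1}\cong H^0(X,L\otimes K^{-1})$, and
\item $H^1(M,T_M)_w=0$ for $w\leq-2$.
\end{itemize}
\end{thm}

Thus Hitchin pairs appear even if one starts with Higgs bundles: for $L=K$
there are $g$ equivariant deformation parameters besides those of the curve.
The space $H^0(X,L\otimes K^{-1})$ in weight $-1$ is the space of anchors of
the Lie algebroid connections which deform Hitchin pairs \cite{AO}. Its
dimension jumps at $L=K$, with the following consequence.

\begin{cor}\label{cor:obs}
The holomorphic symplectic variety $M_\xi(X,K)$ has obstructed deformations.
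\end{cor}

Hitchin \cite{Hi} used his integrable system to study the tangent bundle of
the moduli space of bundles, and the discriminant was used for Torelli and
automorphism problems in \cite{KP,HR}. For $L=K$, Baraglia \cite{Ba}
determined the vector fields on $M$ from the smooth and nodal fibres, and
Hitchin \cite{Hi2} described the critical locus in rank two. The last step
of our global argument is the method of Matsusaka and Mumford \cite{MM}. To
our knowledge Theorems \ref{thm:main} and \ref{thm:local} are new also for
$L=K$.

\section{Hitchin pairs and spectral curves}\label{sec:pairs}

Let $(X,L,\xi)$ be any triple, and put $M=M_\xi(X,L)$. Since $\gcd(r,d)=1$,
there is a universal pair $(\mathbb E,\phi)$ on $M\times X$
\cite[Proposition 2.1]{BGL}. The deformation complex of a pair is
$$
C^\bullet\colon\ End_0(E)\xrightarrow{\ \ad(\phi)\ }End_0(E)\otimes L .
$$
The tangent space of $M$ is $\HH^1(C^\bullet)$, obstructions lie in
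$\HH^2(C^\bullet)$, and $\HH^0(C^\bullet)=0$; see \cite{BR} and
\cite[Section 3]{BGL}. By Riemann--Roch,
\begin{equation}\label{eq:dim}
\dim\HH^1(C^\bullet)=(r^2-1)\ell+\dim\HH^2(C^\bullet).
\end{equation}
So the triple is admissible if and only if $\HH^2$ vanishes at every point.
The dual of $\HH^2$ is the space of trace--free homomorphisms of Hitchin
pairs $E\to E\otimes K\otimes L^{-1}$. By stability a non--zero one is an
isomorphism. There is none if $L=K$ or $L^r\not\cong K^r$.

Put
$$
A=\bigoplus_{i=2}^rH^0(X,L^i),\qquad S=\cO(A),\qquad
n=\tfrac12r(r-1)\ell+(r-1)(g-1).
$$
Then $n+\dim A=(r^2-1)\ell$. The linear functions on $H^0(X,L^i)$ have weight
$i$; in particular $S_1=0$. The characteristic polynomial defines the Hitchin
map $h\colon M\to A$, which is projective \cite{Ni}.

Let $\pi\colon\Sigma\to X$ be the total space of $L$, with tautological
section $y$ of weight one. We omit pullbacks of line bundles on $X$ from the
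notation. The spectral curve $Y_a\subset\Sigma$ of $a\in A$ is the zero
scheme of the section
$$
P=y^r+a_2y^{r-2}+\dots+a_r
$$
of $L^r$. It has arithmetic genus $n+g$, dualizing sheaf $K\otimes L^{r-1}$,
and $\pi_*\cO_{Y_a}=\bigoplus_{i=0}^{r-1}L^{-i}$. If $Y_a$ is integral, then
$h^{-1}(a)$ is the space of rank one torsion--free sheaves on $Y_a$ whose
direct image has determinant $\xi$. If $Y_a$ is smooth, this is a torsor
under the Prym variety, an abelian variety of dimension $n$ \cite{BNR}.

We identify the trace--free part of $\pi_*\cO_{Y_a}$ with
$\fj=\bigoplus_{i=1}^{r-1}L^{-i}$, using the trace--free parts of the $y^i$.
Thus
$$
V=H^1(X,\fj)
$$
is the Lie algebra of the Prym variety of every spectral curve. We give its
summand $H^1(X,L^{-i})$ weight $i$.

\section{The Bia\l ynicki-Birula stratification}\label{sec:BB}

A fixed point of the $\CC^*$--action has the form $E=E_0\oplus\dots\oplus E_m$,
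with $E_i\neq0$ and $\phi(E_i)\subset E_{i+1}\otimes L$. Let
$\fg_k\subset End_0(E)$ be the part which raises the index by $k$. The
deformation complex is the direct sum of the complexes
$$
C_k^\bullet\colon\ \fg_k\longrightarrow\fg_{k+1}\otimes L,
$$
and $\lambda\in\CC^*$ acts on the tangent vectors in $\HH^1(C_k^\bullet)$ by
$\lambda^{-k}$; see \cite[Section 5]{BGL}. The fixed points with $m=0$ form the
moduli space $N$ of stable bundles with determinant $\xi$. Recall that
$\Pic(N)=\ZZ$, $b_1(N)=0$ and $b_2(N)=1$ \cite{AB}.

\begin{lem}\label{lem:pic}
At a fixed point outside $N$ we have
$\sum_{k>0}\dim\HH^1(C^\bullet_k)\geq2$. For an admissible triple,
$\Pic(M)=\ZZ$ and the canonical bundle of $M$ is trivial.
\end{lem}

\begin{proof}
Stability gives $\mu(E_m)<\mu(E)<\mu(E_0)$. So
$\HH^1(C_m^\bullet)=H^1(X,Hom(E_0,E_m))$ has dimension at least $g\geq2$.
If the triple is admissible, the Bia\l ynicki-Birula stratum of $N$ is
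therefore the complement of a closed set of codimension at least two. It is
a bundle of affine spaces over $N$, so $\Pic(M)=\ZZ$. The canonical bundle is
trivial on a smooth fibre of $h$, and hence is trivial.
\end{proof}

The next statement is well known for $L=K$ and for $\ell>2g-2$ (see
\cite{CL}). We need it also for triples which are not known in advance to be
admissible. From now on $R=\CC[[t]]$ and $\KK=\CC((t))$.

\begin{prop}\label{prop:flat}
For any triple over $\CC$ or over $R$, the Hitchin map is flat and its fibres
are local complete intersections of dimension $n$.
\end{prop}

\begin{proof}
Consider a fixed point. For $k\geq0$, the dual of $\HH^2(C_k^\bullet)$ consists
of homomorphisms which lower the index. These cannot be isomorphisms, so they
vanish. With $\rho=\operatorname{rk}\fg_0\geq r-1$, we get
$$
\sum_{k\geq0}\dim\HH^1(C_k^\bullet)=-\sum_{k\geq0}\chi(C_k^\bullet)
=(g-1)\rho+\tfrac12\ell(r^2-1-\rho)\leq n,
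$$
because $\ell\geq2g-2$. The left side bounds the dimension, at the given fixed
point, of the stratum of points flowing to its fixed component as
$\lambda\to\infty$. These strata cover the proper scheme $h^{-1}(0)$. So
$\dim h^{-1}(0)\leq n$, and by semicontinuity all fibres have dimension at
most $n$.

By \eqref{eq:dim}, the moduli space is formally cut out by $e=\dim\HH^2$
equations in a smooth scheme of relative dimension $(r^2-1)\ell+e$. The
dimension bound shows that these equations and local coordinates on the
Hitchin base (including $t$, over $R$) form a regular sequence. This proves
the proposition.
\end{proof}

Since the generic fibre of $h$ is smooth and geometrically connected, it
follows that $M$ is integral and that $H^0(M,\cO_M)=S$.

\section{A codimension estimate}\label{sec:codim}

In this section and the next, the triple is admissible. Our numerical
assumptions give
\begin{equation}\label{eq:num}
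(r-1)\ell\geq4,\qquad r\ell\geq2g+2 .
\end{equation}
Let $x$ denote a point of $X$, or a local coordinate. Define
$$
D=\{P=\partial_yP=\partial_xP=0\}\subset A\times\Sigma,
$$
the scheme of singular points of spectral curves, and let $\Delta\subset A$ be
its image. The equations $P=\partial_xP=0$ determine the $1$--jet of $a_r$ at
$x$. The equation $\partial_yP=0$ determines $a_{r-1}(x)$ if $r\geq3$, and $y$
if $r=2$. Now $L^i$ is globally generated for $i\geq2$, and $L^r$ is very
ample. So the three equations have independent differentials, and $D$ is a
bundle of affine spaces over $X$. It is smooth and connected, of dimension
$\dim A-1$.

\begin{lem}\label{lem:D}
The points $(a,s)\in D$ with $Y_a$ not integral form a set of codimension at
least two. For a general point of $D$, the only singularity of $Y_a$ is a node
at $s$.
\end{lem}

\begin{proof}
The factorizations of $P$ into monic factors of degrees $r_1$ and $r_2$ are
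parametrized by an affine space of dimension
$$
h^0(L)+\sum_{i=2}^{r_1}h^0(L^i)+\sum_{i=2}^{r_2}h^0(L^i)
=\dim A-r_1r_2\ell+h^1(L)\leq\dim A-3 .
$$
A general such product is reduced (note that $h^0(L)>0$). So the non--reduced
curves form a set of dimension at most $\dim A-4$. The fibre of $D\to A$ is
finite over a reduced curve and one--dimensional otherwise. This gives the
first assertion.

At a general point of $D$, the polynomial $P(x,\cdot)$ has one double root and
its other roots are simple. We may add to $a_r$ any section of $L^r(-2x)$,
which is globally generated by \eqref{eq:num}. A general choice makes the
Hessian at $s$ non--degenerate and, by Bertini's theorem, makes $Y_a$ smooth
away from $\pi^{-1}(x)$.
\end{proof}

Fix such a general point $(a,s)$. Put $Y=Y_a$ and $F=h^{-1}(a)$, and let
$\nu\colon\widetilde Y\to Y$ be the normalization. The sheaves in $F$ which are
not locally free are direct images from $\widetilde Y$. They form a torsor
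$F_s$ under $\widetilde G=\ker(\mathrm{Nm}\colon\Pic\widetilde Y\to\Pic X)$.

This group is connected, because $\Jac(X)\to\Jac(\widetilde Y)$ is injective.
Indeed, an element $\eta$ of the kernel has a non--zero map to
$(\pi\nu)_*\cO_{\widetilde Y}$, which sends $\eta(-x)$ into
$\bigoplus_{i=0}^{r-1}L^{-i}$. As $\ell\geq2$, the image lies in $\cO_X$. Since
$\cO_X$ is saturated in $(\pi\nu)_*\cO_{\widetilde Y}$, the bundle $\eta$ itself
maps to $\cO_X$, and is trivial.

The group $G=\ker(\mathrm{Nm}\colon\Pic Y\to\Pic X)$ acts on $F$. It is an
extension of $\widetilde G$ by $\Gm$, and its Lie algebra is $V$. The subgroup
$\Gm$ acts trivially on $F_s$ and freely on $F\setminus F_s$.

We also recall the local structure of $M$ along $F_s$. Near $(a,s)$ the
universal spectral curve has an analytic equation $uv=\delta$, where $\delta$
is the function on $A$ given, up to a unit, by the critical value of $P$ near
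$s$. At a point of $F_s$, the space $M$ is formally smooth over
\begin{equation}\label{eq:model}
\{\alpha\beta=\delta\}\subset A\times\CC^2,
\end{equation}
and the universal sheaf is the cokernel of
$\left(\begin{smallmatrix}u&\alpha\\ \beta&v\end{smallmatrix}\right)$. This
follows from \cite[Propositions A.3 and B.1]{FGS}, since $M\times\Jac(X)$ is an
\'etale cover of the relative compactified Jacobian over the locus of integral
curves. The same description holds for an infinitesimal deformation of the
triple.

Let $Z\subset M\times\Sigma$ be the subscheme defined by the minors of size
$r-1$ of $y-\phi$. The determinant $P$ and its first derivatives lie in this
ideal, so $h$ induces a proper morphism $q\colon Z\to D$.

\begin{prop}\label{prop:Z}
We have $\dim Z=\dim M-2$, and every component of this dimension dominates $D$.
Over a dense open subset of $D$, the morphism $q$ is smooth with connected
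fibres $F_s$.
\end{prop}

\begin{proof}
In the model \eqref{eq:model}, $Z$ is given by $u=v=\alpha=\beta=0$. This proves
the last assertion. All fibres of $q$ have dimension at most $n$. If $Y_a$ is
integral, line bundles are dense in $h^{-1}(a)$ by \cite{AIK} and the \'etale
cover just mentioned, so the fibre of $q$ has dimension at most $n-1$. Since
$\dim D+n-1=\dim M-2$, the result follows from Lemma~\ref{lem:D}.
\end{proof}

\section{Deformation theory for the moduli space}\label{sec:tangent}

On $M\times X$ put $\fg=End_0(\mathbb E)$ and $\fc=\bigoplus_{i=2}^rL^i$. Let
$\zeta\colon Z\to M\times X$ be the projection, which is finite.

\begin{prop}\label{prop:res}
There is an exact sequence
\begin{equation}\label{eq:res}
0\to\fj\to\fg\xrightarrow{\ad(\phi)}\fg\otimes L\to\fc\to
\zeta_*\cO_Z\otimes L^r\to0 .
\end{equation}
Here $\fj\to\fg$ is given by the trace--free parts of the $\phi^i$, the map to
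$\fc$ is the derivative of the characteristic polynomial, and the last map is
$(c_i)\mapsto\sum c_iy^{r-i}$. Moreover, $q_*\cO_Z=\cO_D$.
\end{prop}

\begin{proof}
Trivialize $L$ locally. The derivative of $\det(y-\phi)$ in the direction of an
arbitrary endomorphism $\psi$ is $-\tr(\adj(y-\phi)\psi)$. We regard it as an
element of $\cO[y]/(P)$. The image of the derivative is the $\cO$--span of the
entries of $\adj(y-\phi)$. This span is an ideal, because
$$
y\adj(y-\phi)=\phi\adj(y-\phi)+P\cdot\mathrm{Id}.
$$
So the cokernel is $\zeta_*\cO_Z$. The coefficient of $y^{r-1}$ in the derivative
is $-\tr\psi$, so the cokernel is the same for trace--free $\psi$ and target
$\fc$.

Outside $\zeta(Z)$ the endomorphism $\phi$ is cyclic, and \eqref{eq:res} is exact
by linear algebra. By Proposition~\ref{prop:Z}, $\zeta(Z)$ has codimension three
in the smooth variety $M\times X$. A complex of vector bundles of length three
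which is acyclic outside codimension three is acyclic, by the acyclicity lemma
\cite[Section 1.4]{BH}. Hence \eqref{eq:res} is exact.

In particular $\zeta_*\cO_Z$ has projective dimension at most three, so every
associated point of $Z$ has dimension $\dim M-2$. Proposition~\ref{prop:Z} now
shows that $Z$ is integral. The generic fibre of the proper map $q$ is
geometrically integral and $D$ is normal, so $q_*\cO_Z=\cO_D$.
\end{proof}

The map $\fj\to\fg$ defines vertical vector fields on $M$, indexed by $V$. These
generate the action of the Prym varieties. Fix an ample line bundle $\Theta$ on
$M$. Contraction with $c_1(\Theta)\in H^1(M,\Omega^1_M)$ gives a graded map
$S\otimes V\to H^1(M,\cO_M)$. The first part of the next lemma is a variant of
known results (compare \cite{Ar}).

\begin{lem}\label{lem:H1O}
The map $S\otimes V\to H^1(M,\cO_M)$ is an isomorphism. There is a nowhere
vanishing section $\mathbf v$ of $V\otimes K\otimes L^{r-1}$ on $D$, of weight
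$r-1$, which at a general point $(a,s)$ spans the kernel of
$V\to H^1(F_s,\cO)$.
\end{lem}

\begin{proof}
On a smooth or general nodal fibre $F$, the map $V\to H^1(F,\cO)$ is, up to sign,
the differential of $\gamma\mapsto\gamma^*\Theta\otimes\Theta^{-1}$ on the Prym
variety. So it is an isomorphism for smooth $F$, and in the nodal case the kernel
of $V\to H^1(F_s,\cO)$ is $\operatorname{Lie}\Gm$.

Suppose that $\operatorname{Lie}\Gm$ mapped to zero in $H^1(F,\cO)$. Then
$\Theta|_F$ would be $\Gm$--invariant, and hence linearizable. Its weight would be
constant on the connected fixed locus $F_s$, so it would have degree zero on the
closure of a free orbit. This contradicts ampleness. Thus $V\to H^1(F,\cO)$ is
injective.

By Lemma~\ref{lem:pic} and Koll\'ar's theorem \cite[Theorem 2.1]{Ko}, the sheaf
$R^1h_*\cO_M\cong R^1h_*\omega_M$ is torsion--free, of rank $n$. By the above,
$\cO_A\otimes V\to R^1h_*\cO_M$ is an isomorphism outside $\Delta$ and at the
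generic point of $\Delta$. As its source is reflexive, it is an isomorphism.

For $(a,s)\in D$, evaluation at $s$ is a map
$H^0(Y_a,\omega_{Y_a})\to(K\otimes L^{r-1})_x$. It is non--zero because
$K\otimes L^{r-1}$ is globally generated. It kills the forms pulled back from $X$,
since these are multiples of $\partial_yP$. By Serre duality it is therefore a
non--zero element $\mathbf v(a,s)$ of $V\otimes(K\otimes L^{r-1})_x$. The
identification of $\omega_{Y_a}$ uses $dx\wedge dy/P$, of weight $1-r$, so
$\mathbf v$ has weight $r-1$. At a node, evaluation is a non--zero multiple of the
residue, and its kernel is $H^0(\widetilde Y,\omega_{\widetilde Y})$. So
$\mathbf v(a,s)$ spans the kernel of $H^1(Y,\cO)\to H^1(\widetilde Y,\cO)$, which is
$\operatorname{Lie}\Gm$.
\end{proof}

A vector field $\theta\in\Der(S)$ on $A$ gives a section $\theta(P)$ of $L^r$ on
$D$. We identify $\At(L)$ with the sheaf of vector fields of weight zero on
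$\Sigma$, locally spanned by $\partial_x$ and $y\partial_y$.

\begin{lem}\label{lem:functions}
The map $\Der(S)_w\to H^0(D,L^r)_{w+r}$ is bijective for $w<0$. For $w=0$ its
cokernel is $H^1(X,\At(L))$. Furthermore,
$H^0(D,L\otimes K^{-1})_0=H^0(X,L\otimes K^{-1})$, and
$H^0(D,L\otimes K^{-1})_k=0$ for $k<0$ and for $k=1$.
\end{lem}

\begin{proof}
The weight $k$ part of the direct image of $L^r$ under $A\times\Sigma\to X$ is
$$
\cB_k=\bigoplus_{i=0}^kS_{k-i}\otimes L^{r-i}\,y^i .
$$
Let $\overline\cB_k$ be its quotient by the ideal of $D$, so that
$H^0(D,L^r)_k=H^0(X,\overline\cB_k)$. Let $\cD_k\subset\cB_k$ be the sum of the
terms with $i\leq r-2$. Then $H^1(X,\cD_k)=0$, and $\theta\mapsto\theta(P)$
identifies $\Der(S)_{k-r}$ with $H^0(X,\cD_k)$.

The ideal is locally generated by $\partial_yP$, of weight $r-1$, and by $P$ and
$\partial_xP$, of weight $r$. In weights $k\leq r-2$ there are no relations, and in
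weight $r-1$ the relation $\partial_yP=ry^{r-1}+\cdots$ eliminates $y^{r-1}$. Hence
$\overline\cB_k=\cD_k$ for $k<r$. Since $S_1=0$, we have
$\cB_r=\cD_r\oplus\cO_X\cdot P$, and the remaining relations in weight $r$ are
$\partial_xP$ and $y\partial_yP$. So there is an exact sequence
\begin{equation}\label{eq:At}
0\to\At(L)\xrightarrow{\ u\mapsto u(P)\ }\cB_r/\cO_XP\to\overline\cB_r\to0,
\end{equation}
with middle term $\cD_r$. Its cohomology sequence gives the assertion for $w=0$.

Finally, the functions on $D$ of weight zero form the sheaf $\cO_X$. Those of weight
one form $L^{-1}$ if $r\geq3$, and vanish if $r=2$. As $H^0(X,K^{-1})=0$, the last
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Upper bounds.} Let $\TT$ be the complex $dh\colon T_M\to\cO_M\otimes A$, in
degrees $0$ and $1$. By Lemma~\ref{lem:H1O} there is an exact sequence
\begin{equation}\label{eq:long}
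\Der(S)\to\HH^1(M,\TT)\to H^1(M,T_M)\xrightarrow{\ dh\ }V\otimes\Der(S).
\end{equation}
The derived direct image on $M$ of the complex $\fg\to\fg\otimes L\to\fc$, placed
in degrees $0,1,2$, is $\TT[-1]$. By Proposition~\ref{prop:res} this complex has
cohomology sheaves $\fj$ in degree $0$ and $\zeta_*\cO_Z\otimes L^r$ in degree $2$.
Since $H^0(X,\fj)=0$, we obtain $\HH^0(M,\TT)=S\otimes V$ and an exact sequence
$$
0\to(H^1(M,\cO_M)\otimes V)_w\to\HH^1(M,\TT)_w\to H^0(D,L^r)_{w+r}.
$$
The shift by $r$ is the weight of $P$, and the induced map from $\Der(S)$ is
$\theta\mapsto\theta(P)$.

Let $w\leq0$. The left hand term vanishes, because $S\otimes V\otimes V$ has
weights at least two. By Lemma~\ref{lem:functions}, the kernel of $dh$ in
\eqref{eq:long} is therefore zero in weights $w<0$, and has dimension at most
$4g-3$ in weight zero.

Now take $\tau\in H^1(M,T_M)_w$ and write $dh(\tau)=\sum v_j\otimes\theta_j$, where
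$(v_j)$ is a homogeneous basis of $V$. The $\theta_j$ have negative weights. By
\eqref{eq:res}, the composite $T_M\to\cO\otimes A\to L^r$ vanishes on $Z$.
Restricting to a general fibre $F_s$ of $q$, we see that
$\sum v_j\otimes\theta_j(P)(a,s)$ lies in the kernel of $V\to H^1(F_s,\cO)$. So
Lemma~\ref{lem:H1O} gives
$$
\sum v_j\otimes\theta_j(P)=f\,\mathbf v,\qquad
f\in H^0(D,L\otimes K^{-1})_{w+1}.
$$
If $f=0$, all the $\theta_j$ vanish by Lemma~\ref{lem:functions}. The same lemma
now shows that the image of $dh$ in weight $w\leq 0$ is zero unless $w=-1$, when it
embeds in $H^0(X,L\otimes K^{-1})$.

We have proved that $H^1(M,T_M)_w$ has dimension at most $4g-3$ for $w=0$, at most
$h^0(L\otimes K^{-1})$ for $w=-1$, and is zero for $w\leq-2$. The description of
$\HH^0(M,\TT)$ and Lemma~\ref{lem:functions} also give
\begin{equation}\label{eq:H0}
H^0(M,T_M)_w=0\qquad\text{for }w<0 .
\end{equation}

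\emph{Weight zero.} Let $u\in H^1(X,\At(L))$, represented by a cocycle $(u_{ij})$,
and let $h_\epsilon\colon M_\epsilon\to A_\epsilon$ be the corresponding first order
deformation. The choice of a lifting of $\xi$ does not matter, since two liftings
differ by an $r$--th power. Suppose that $M_\epsilon$ is equivariantly trivial.
Taking global functions, we get a graded trivialization of $A_\epsilon$ for which
$h_\epsilon$ is constant.

The deformed universal spectral curve has local equations $P+\epsilon Q_i$, where
the $Q_i$ are local sections of $\cB_r$ and $Q_i-Q_j\equiv\pm u_{ij}(P)$ modulo $P$.
So the $Q_i$ define a section $Q$ of $\overline\cB_r$, whose coboundary in
\eqref{eq:At} is $\pm u$. Near a general point $(a,s)$ of $D$, the critical value of
$P+\epsilon Q_i$ differs from that of $P$ by $\epsilon Q_i$, evaluated at the critical
point. By \eqref{eq:model}, its zero scheme is the image of the critical scheme of
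$h_\epsilon$. This image is constant, so $Q(a,s)=0$. Hence $Q=0$ and $u=0$. The
Kodaira--Spencer map is injective, and by the upper bound it is bijective.

\emph{Weight $-1$.} Let $\mathrm{at}\in H^1(M\times X,\fg\otimes K)$ be the
$X$--component of the Atiyah class of the equivariant projective bundle
$\mathbb P(\mathbb E)$. For $\sigma\in H^0(X,L\otimes K^{-1})$, the image of
$\sigma\cdot\mathrm{at}$ under
$$
H^1(M\times X,\fg\otimes L)\to\HH^2(M\times X,C^\bullet)=H^1(M,T_M)
$$
has weight $-1$, because $\phi$ has weight one. On $N\times X$ the complex
$C^\bullet$ has zero differential. So if this image vanishes, then
$\sigma\cdot\mathrm{at}$ vanishes on $N\times\{x\}$ for every $x$. But the restriction
of $\mathrm{at}$ to $N\times\{x\}$ is the infinitesimal deformation map of the family
of bundles $(\mathbb E_x)_{x\in X}$ on $N$, which is injective by
\cite[Theorem 2]{NR}. Hence $\sigma=0$, and the upper bound is attained.
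\end{proof}

\section{The deformation class}\label{sec:main}

We shall use the following form of the theorem on formal functions. Let $\cF$ be an
equivariant vector bundle on a semiprojective family $\cM$ over $R$. Then
\begin{equation}\label{eq:formal}
H^i(\cM,\cF)_w=\varprojlim_kH^i(\cM,\cF/t^k\cF)_w .
\end{equation}
Indeed, each $H^i(\cM,\cF)_w$ is a finitely generated $R$--module, and
\eqref{eq:formal} follows from the cohomology sequences of multiplication by $t^k$.

\begin{prop}\label{prop:open}
Let $\cM'$ be a semiprojective family over $R$ whose special fibre is the moduli space
$M$ of an admissible triple. Then $\cM'$ is equivariantly isomorphic to the relative
moduli space of a deformation of the triple over $R$.
\end{prop}

\begin{proof}
Suppose that $\cM'$ has been identified modulo $t^k$ with the moduli space of a
deformation of the triple, and lift that deformation modulo $t^{k+1}$. Since $\CC^*$ is
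reductive, two equivariant liftings of the moduli space differ by an element of
$H^1(M,T_M)_0$. By Theorem~\ref{thm:local} we can change the lifted triple so that the
identification extends. By induction and Grothendieck's existence theorem, we obtain a
triple over $R$, with moduli space $\cM$, and compatible equivariant isomorphisms
between $\cM$ and $\cM'$ modulo all powers of $t$.

Choose equivariant ample line bundles on $\cM$ and $\cM'$. Since $\Pic(M)=\ZZ$, after
taking powers and twisting by a character we may assume that they agree on $M$. By
Lemma~\ref{lem:H1O} we have $H^1(M,\cO_M)_0=0$, so this identification extends
compatibly to all orders. By \eqref{eq:formal} the two section rings are isomorphic.
Taking $\operatorname{Proj}$ gives $\cM'\cong\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Any two points of $T$ are joined by a chain of irreducible curves. So we may assume that
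$T$ is a smooth connected curve. By Proposition~\ref{prop:open}, the generic fibre of
$\cM'$ becomes the moduli space of an admissible triple over some extension field of
$\CC(T)$. Spreading out the triple and the isomorphism and then specializing, we may take
this extension to be finite. Replace $T$ by the corresponding finite cover.
Proposition~\ref{prop:closed} below then applies to the completion of $T$ at every point,
and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:obs}]
Keep $X$ fixed and deform $K$ along a non--constant arc $\Spec R\to\Pic^{2g-2}(X)$. Let
$\cM$ be the relative moduli space, and put $H=H^1(\cM,T_{\cM/R})_{-1}$.
Theorem~\ref{thm:local}, applied over the algebraic closure of $\KK$, shows that $H$ has
rank zero. By \eqref{eq:H0} it is torsion--free. So $H=0$.

Put $R_k=R/t^k$, and suppose that the deformations of $M$ are unobstructed. A deformation
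over $R_k[\epsilon]$ extending $\cM\otimes R_k$ can be glued to $\cM\otimes R_{k+1}$, and
the result lifts to $R_{k+1}[\epsilon]$. Thus every class in $H^1(M,T_M)_{-1}$ extends to a
compatible system of classes modulo all $t^k$. By \eqref{eq:formal} it comes from $H=0$.
This is impossible, because $H^1(M,T_M)_{-1}\cong\CC$.
\end{proof}

\section{Reconstructing the special fibre}\label{sec:limit}

It remains to prove the following good reduction statement.

\begin{prop}\label{prop:closed}
Let $\cM'$ be a semiprojective family over $R$ whose generic fibre is equivariantly
isomorphic to the moduli space of an admissible triple $(X,L,\xi)$ over $\KK$. After a
finite extension of $\KK$, the triple extends to a triple over $R$ with admissible special
fibre, and $\cM'$ is equivariantly isomorphic to its relative moduli space.
\end{prop}

We freely replace $t$ by a root of $t$, which does not change the special fibre $M'_0$. The
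fixed locus of $\cM'$ is smooth and projective over $R$, and the weights on the normal
bundle are constant along each of its components.

\begin{lem}\label{lem:curve}
After a finite extension of $\KK$, the curve $X$ has a smooth projective model $\cX$ over
$R$.
\end{lem}

\begin{proof}
Let $j\in\{0,\dots,r-1\}$ be the residue of $d+\frac12r(r-1)\ell$ modulo $r$. Suppose first
that $j\neq0$. Consider the fixed points $E_0\oplus\dots\oplus E_{r-1}$ with $E_0$ a line
bundle and
$$
E_i=E_0\otimes L^{-i}\ \ (i<r-j),\qquad E_i=E_0\otimes L^{-i}(x)\ \ (i\geq r-j),
$$
where $\phi$ is given by the canonical sections. The invariant subbundles are the
$\bigoplus_{i\geq k}E_i$, and the degrees of the $E_i$ decrease strictly, so these pairs are
stable. The determinant condition is $E_0^r\cong\xi\otimes L^{r(r-1)/2}(-jx)$. These are all
the fixed points with the given ranks and degrees. So some component of the fixed locus is an
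\'etale Galois cover of $X$. It has a smooth projective model, to which the Galois group
extends as the genus is at least two. The quotient is a smooth model of $X$.

If $j=0$, then $r$ divides $2d$, so $r=2$ and $g\geq3$. The fixed points
$E_0\oplus E_0\otimes L^{-1}(x+x')$ form a component $W$, which is the pullback to
$\operatorname{Sym}^2X$ of multiplication by $2$ on the Jacobian. Inertia acts trivially on the
\'etale cohomology of $W$. Now $H^1(W)$ contains $H^1(X)$. For a connected \'etale double cover
$X_\gamma\to X$, the group $H^2(W)$ contains $\Lambda^2H^1(X_\gamma)^-$, where the minus sign
denotes the anti--invariant part.

The first inclusion shows that the stable reduction of $X$ is of compact type. If it is
reducible, choose $\gamma$ non--trivial on exactly two leaves of its dual tree. The dual graph
of the reduction of $X_\gamma$ then has a loop, so inertia acts on $H^1(X_\gamma)^-$ through a
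non--trivial unipotent operator. This space has dimension $2g-2\geq4$, so the action on its
second exterior power is also non--trivial. This is a contradiction.
\end{proof}

Extend $L$ and $\xi$ to $\cX$. Let $\cM\to\cA$ be the relative Hitchin map, and let $X_0$, $L_0$
and $M_0\to A_0$ be the special fibres. At this point we do not know that $M_0$ is smooth.

Put $\cA'=\Spec H^0(\cM',\cO)$. It is normal and of finite type over $R$, and $\cM'\to\cA'$ is
projective. Its generic fibre is the Hitchin base over $\KK$. Its special fibre $A'_0$ is
integral, because $\cO(\cA')/t$ embeds in $H^0(M'_0,\cO)$. Let $\fo$ be the local ring of $\cA'$
at the generic point of $A'_0$. This is a discrete valuation ring with uniformizer $t$ and
residue field $k=\CC(A'_0)$. Extracting a root of $t$ does not change $k$. Let $Y$ be the
generic spectral curve, which is defined over the fraction field of $\fo$.

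\begin{lem}\label{lem:simple}
The Prym variety of $Y\to X$ extends to an abelian scheme $B$ over $\fo$, and $B_k$ is simple
over $k$.
\end{lem}

\begin{proof}
Put $\cF=\cM'\times_{\cA'}\Spec\fo$. It is flat and projective over $\fo$. Its special fibre
$\cF_k$ is the generic fibre of $M'_0\to A'_0$, and so is smooth. The relative Albanese
morphism of $\cF$ is an isomorphism on the generic fibre, and it contracts no divisor since
$\cF_k$ is irreducible. By purity it is an isomorphism. So $\cF$ is a torsor under an abelian
scheme $B$ extending the Prym variety.

Let $N'_0$ be the specialization of the fixed component $N$. By Lemma~\ref{lem:pic} and the
constancy of the weights, the Bia\l ynicki-Birula stratum of $N'_0$ has complement of
codimension at least two in $M'_0$. Hence $\Pic(M'_0)=\Pic(N'_0)$. This group has rank one,
because $b_1(N'_0)=0$ and $b_2(N'_0)=1$. Since $M'_0$ is smooth, it surjects onto
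$\Pic(\cF_k)$. Thus $\cF_k$ has Picard number one.

If $B_k$ had a quotient of dimension strictly between $0$ and $n$, then $\cF_k$ would map onto a
torsor under it. The pullback of an ample bundle would be nef and numerically non--trivial, but
not ample. This is impossible.
\end{proof}

\begin{lem}\label{lem:spectral}
After a finite extension of $\KK$, and after composing with the action of a power of $t$, the
identification of the generic fibres induces a morphism $f\colon\cA'\to\cA$ which maps
$\Spec\fo$ into the locus of smooth spectral curves.
\end{lem}

\begin{proof}
Let $\cY$ be the normalization of $\cX\otimes_R\fo$ in $Y$. By Abhyankar's lemma we may assume
that its special fibre $Y_0$ is reduced. It is geometrically connected, of arithmetic genus
$n+g$, and finite flat of degree $r$ over $X_0\otimes k$. Let $\widetilde Y_0$ be its
normalization, with geometric components $Y_1,\dots,Y_e$, and put $J=\Pic^0(\widetilde Y_0)$.

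The Jacobian of $Y$ is isogenous to the product of $\Jac(X)$ and the Prym variety, so it has good
reduction. Its reduction is $\Pic^0$ of the special fibre of a resolution of $\cY$, and hence
surjects onto $J$ \cite[Section 9.2 and Theorem 9.5/4]{BLR}. So $J/\Jac(X_0)$ is, up to isogeny,
a quotient of $B_k$. It is non--zero, since Riemann--Hurwitz gives
$$
\dim J=\sum g(Y_i)\geq r(g-1)+e>g .
$$
By Lemma~\ref{lem:simple}, $J/\Jac(X_0)$ is simple over $k$, of dimension $n$.

The pullbacks of $\Jac(X_0)$ to the individual $Y_i$ generate an abelian subvariety of $J$ of
dimension $eg$, defined over $k$. So $(e-1)g$ is $0$ or $n$. But $e\leq r$, and
$n>(r-1)g$ because $r\ell>2$. Hence $e=1$. The geometric genus of $Y_0$ is now
$\dim J=n+g$, which is its arithmetic genus. So $Y_0$ is smooth and geometrically irreducible.

There is a unique integer $m$ such that $t^my$ is a regular section of $L$ on $\cY$ with
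non--zero restriction to $Y_0$. Using the action of $t^m$, we may assume that $m=0$. The
coefficients of the characteristic polynomial of $y$ are then regular over $\fo$, as well as on
the generic fibre of $\cA'$. So they define $f\colon\cA'\to\cA$.

Let $Y'$ be the normalization of the image of $Y_0$ in the total space of $L_0\otimes k$. The map
$Y'\to X_0\otimes k$ has degree greater than one, for otherwise $y|_{Y_0}$ would come from the
base and $\tr(y)=0$ would force it to vanish. Therefore $g(Y')>g$. The simplicity of
$J/\Jac(X_0)$ gives $g(Y')=g(Y_0)$, so $Y'=Y_0$. The spectral curve over $k$ is thus integral,
with normalization $Y_0$. Both curves have arithmetic genus $n+g$, so they coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Put $\cM''=\cM\times_\cA\cA'$. By Proposition~\ref{prop:flat}, it is flat over the normal scheme
$\cA'$ with Cohen--Macaulay fibres, so it satisfies Serre's condition $S_2$. Its generic fibre is
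that of $\cM'$. Its special fibre is flat over $A'_0$, and by Lemma~\ref{lem:spectral} its fibre
over $k$ is a torsor under an abelian variety. So the special fibre is irreducible and generically
reduced. Hence $\cM''$ is normal.

Over $\fo$, the schemes $\cM'$ and $\cM''$ are smooth projective models of the same variety. A
divisor which is exceptional over a regular scheme is ruled over its centre, by Abhyankar's
theorem (see \cite{MM}), whereas a torsor under an abelian variety is not uniruled. So the two
special fibres define the same valuation. It follows that $\cM'$ and $\cM''$ are isomorphic
outside closed subsets of codimension at least two.

Choose an ample line bundle on each. The Picard group of the common generic fibre has rank one, so
after taking powers they agree there. The special fibres are irreducible principal divisors, so the
two bundles also agree in codimension one. By normality they have the same section ring. Therefore
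$\cM'\cong\cM''$, equivariantly, and
$$
M'_0\cong M_0\times_{A_0}A'_0 .
$$

Let $o$ be the vertex of $A'_0$, and let $p=(E,0)\in M_0$ with $E$ a stable bundle. The Hitchin map
vanishes to second order in $\phi$, so its differential at $p$ is zero. Thus
$$
T_{(p,o)}M'_0=T_pM_0\oplus\ker\bigl(df\colon T_oA'_0\to T_0A_0\bigr).
$$
The left side has dimension $(r^2-1)\ell$, since $M'_0$ is smooth, while
$\dim T_pM_0\geq(r^2-1)\ell$ by \eqref{eq:dim}. So $df$ is injective at $o$. By Nakayama's lemma,
the graded homomorphism $\cO(\cA)\to\cO(\cA')$ is surjective. It is an isomorphism over $\KK$, and
hence an isomorphism. Consequently $\cM'\cong\cM$. In particular $M_0$ is smooth of dimension
$(r^2-1)\ell$, so the special triple is admissible.
\end{proof}

\end{document}
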